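\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:uniform}}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Small stretch factors on branched double covers]{Pseudo-Anosov maps with small stretch factors on branched double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

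\begin{abstract}
Every closed orientable 3-manifold $M$ has branched double covers that are hyperbolic surface bundles, with fibers of any large genus $g$. We study the least entropy of their monodromies. We prove that it has order $\frac1g$ for every $M$, which Hirose and Kin had shown for the 3-sphere and for infinitely many other manifolds. For hyperbolic $M$ we also determine the dependence on $M$: once $g$ is large, the least entropy is comparable to $\frac{\vol(M)}{g}$, with universal constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be the closed orientable surface of genus $g\geq 2$, and let $\Mod(S_g)$ be its mapping class group. A \emph{pseudo-Anosov} element $f$ expands one measured foliation, and contracts a transverse one, by a factor $\lambda(f)>1$ called the \emph{stretch factor}. The least topological entropy in the isotopy class of $f$ is $\log\lambda(f)$ \cite{FLP}. By a theorem of Thurston \cite{Th2}, these are exactly the mapping classes with hyperbolic mapping tori. Penner \cite{Pen} proved that the smallest entropy of a pseudo-Anosov element of $\Mod(S_g)$ lies between $\frac{\log 2}{12g-12}$ and $\frac{\log 11}{g}$.

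Much later work asks what becomes of this estimate when a topological condition is imposed on $f$. One can prescribe part or all of its action on homology \cite{FLM,ALM}, or ask it to preserve a set of punctures \cite{Tsai,Yaz}. In this article the condition comes from a 3-manifold.

Let $M$ be a closed, connected, orientable 3-manifold. Sakuma \cite{Sak} showed that if $M$ has a Heegaard splitting of genus $g$, then some $S_g$-bundle over the circle is a double cover of $M$ branched along a link. Brooks \cite{Bro} showed that the bundle can be taken hyperbolic when $g\ge2$. So if $g\geq 2$ is at least the Heegaard genus $g(M)$, we can define
\[
l_g(M)=\min\left\{\log\lambda(f)\ \middle|\ \begin{array}{l} f\in\Mod(S_g)\text{ is pseudo-Anosov, and its mapping}\\ \text{torus is a branched double cover of }M\end{array}\right\}.
\]
Hirose and Kin initiated the study of this quantity. They proved that $l_g(M)$ has order $\frac1g$ when $M$ is the 3-sphere \cite{HK1}, and then for infinitely many other manifolds \cite{HK2}. To our knowledge, the case of a general $M$ has remained open. Our first theorem settles it.

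\begin{thm}\label{thm:main}
For every closed, connected, orientable 3-manifold $M$ there is a constant $B=B(M)$ such that for all $g\geq\max\{2,g(M)\}$
\[ \frac{\log 2}{12g}\leq l_g(M)\leq\frac{B}{g}. \]
\end{thm}

It is natural to start with one of the bundles of Sakuma and Brooks and pass to other fibrations of the same manifold. However, the bundle may have no other fibration. If it has others, their genera may all lie in one arithmetic progression. Yazdi \cite{Yaz} met a similar problem of missing genera for punctured surfaces. He solved it by arranging that the mapping torus contains a closed surface of genus two, transverse to the suspension flow and disjoint from the periodic orbits that are to be kept. Adding this surface to the fiber raises the genus by one, does not raise the entropy, and changes nothing near those orbits. We build such surfaces into Sakuma's construction.

The constant $B$ cannot be independent of $M$. Our second theorem identifies it, up to a universal factor, for hyperbolic manifolds.

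\begin{thm}\label{thm:uniform}
There is a universal constant $A$ such that for every closed orientable hyperbolic 3-manifold $M$ and all $g\geq g_0(M)$
\[ \frac{\vol(M)}{3\pi g}\leq l_g(M)\leq A\,\frac{\vol(M)}{g}. \]
The upper bound is achieved by the fibrations of a single branched double cover of $M$.
\end{thm}

The lower bounds in both theorems follow at once from the inequalities of Penner and of Kojima and McShane \cite{KM}. What is new is the construction that matches them. Kojima and McShane bound the volume of a mapping torus above by a multiple of $g\log\lambda$. The reverse inequality fails for individual bundles, and Theorem \ref{thm:uniform} says that it holds for a suitable branched double cover of any closed hyperbolic 3-manifold. It also gives a quantitative form of Brooks's theorem.

\begin{cor}\label{cor:volume}
Every closed orientable hyperbolic 3-manifold $M$ has a branched double cover that is hyperbolic, fibers over the circle, and has volume at most $6\pi A\vol(M)$.
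\end{cor}

A construction that simply follows a triangulation of $M$ cannot prove Theorem \ref{thm:uniform}. Because of short geodesics, the number of tetrahedra needed is not bounded in terms of the volume. We get around this by a second move in the fibered cone. The short geodesics are made into periodic orbits, and we look for a fibration of their complement whose boundary slopes are the ones that restore $M$. The genus two surfaces avoid these orbits, so the two moves do not interfere. Theorem \ref{thm:construction} states the outcome for arbitrary Dehn fillings.

\section{Background}

\subsection{Fibered cones}\label{sec:cones}
Let $S$ be a compact oriented surface, possibly with boundary, and let $f$ be a diffeomorphism of $S$ in a pseudo-Anosov class. Isotopies are allowed to rotate the boundary. Write
\[ W^\circ=S\times[0,1]/(p,1)\sim(f(p),0), \]
let $s$ be the coordinate on $[0,1]$, and let $\alpha_0=[ds]$. We identify $H^1(W^\circ;\R)$ with $H_2(W^\circ,\partial W^\circ;\R)$, and denote the Thurston norm by $\|\cdot\|$.

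\begin{thm}[Thurston \cite{Th1}]\label{thm:thurston}
The class $\alpha_0$ lies in the open cone $\cC$ over a top-dimensional face of the unit ball of the norm, and the following hold.
\begin{enumerate}
\item The norm is linear on $\overline{\cC}$. Each primitive integral class in $\cC$ is represented by the connected fiber $F$ of a fibration, and has norm $-\chi(F)$.
\item If a path of closed 1-forms starts at $ds$, and each form is nowhere zero on $W^\circ$ and on $\partial W^\circ$, then all their classes lie in $\cC$.
\item If $F$ is a closed connected surface with $\chi(F)<0$, transverse to and co-oriented by the suspension flow of $f$, then $[F]\in\overline{\cC}$ and $\|[F]\|=-\chi(F)$.
\end{enumerate}
\end{thm}

\begin{thm}[Fried, Matsumoto, McMullen \cite{Fri,Mat,McM}]\label{thm:fried}
The monodromies of the primitive integral classes in $\cC$ are pseudo-Anosov. Their entropies extend to a continuous positive function $\ent$ on $\cC$ such that $1/\ent$ is concave and homogeneous of degree one.
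\end{thm}

In particular, as in \cite[Lemma 3.11]{ALM},
\begin{equation}\label{eq:monotone}
\ent(u+v)\leq\ent(u)\qquad\text{for } u\in\cC,\ v\in\overline{\cC}.
\end{equation}

All these monodromies are return maps of one flow, the suspension of the pseudo-Anosov representative of $f$. Their invariant foliations are the traces of the suspended foliations \cite[Expos\'e 14]{FLP}. On each boundary torus, a prong of the stable foliation sweeps out a closed orbit $d$, and every class in $\cC$ is positive on $d$. If a fiber has a boundary component $e$ on this torus, then its monodromy has at least $|e\cdot d|$ prongs at $e$. If there are at least three prongs at every boundary component, capping them off with disks gives a pseudo-Anosov map of a closed surface of genus at least two, with the same stretch factor.

\subsection{Surface bundles from pairs of involutions}\label{sec:sakuma}
We recall Sakuma's construction. Let $\sigma_1,\sigma_2$ be orientation-reversing involutions of a closed oriented surface $\Sigma$, both with fixed points. Define
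\[ M(\sigma_1,\sigma_2)=\Sigma\times[0,\tfrac12]\big/\big((p,0)\sim(\sigma_1p,0),\ (p,\tfrac12)\sim(\sigma_2p,\tfrac12)\big). \]
This is the quotient of $\Sigma\times\R$ by the group generated by $(p,s)\mapsto(\sigma_1p,-s)$ and $(p,s)\mapsto(\sigma_2p,1-s)$. The quotient by the cyclic subgroup of index two is the mapping torus of $\sigma_1\sigma_2$. Hence this mapping torus is a double cover of $M(\sigma_1,\sigma_2)$, branched along the fixed curves of the two involutions.

The surface $\Sigma=\Sigma\times\{\frac14\}$ splits $M(\sigma_1,\sigma_2)$ into handlebodies $H(\sigma_1)$ and $H(\sigma_2)$. A \emph{meridian} of a handlebody is a curve on its boundary that bounds a disk in it. We use three observations.
\begin{enumerate}
\item Suppose a multicurve cuts $\Sigma$ into planar pieces, and $\sigma$ acts as a reflection on each of its curves and on each piece. Then its curves are meridians of $H(\sigma)$, and their disks cut $H(\sigma)$ into balls.
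\item If $\Phi\colon\Sigma\to\Sigma$ extends over $H(\sigma)$, then there is a homeomorphism $H(\sigma)\to H(\Phi\sigma\Phi^{-1})$ that is the identity on $\Sigma$. So conjugating $\sigma_j$ by Dehn twists about meridians of $H(\sigma_j)$ does not change $M(\sigma_1,\sigma_2)$. It also does not change the part of this manifold lying over a disk of $\Sigma$, if that disk is invariant under both involutions and avoids the twisting curves.
\item Conjugating $\sigma_2$ by a Dehn twist about a curve $c$ has the effect of $\pm1$ surgery on $c\times\{\frac14\}$, relative to the framing given by $\Sigma$.
\end{enumerate}

\subsection{Products of large twists}
For a multicurve $C$, let $\tau_C$ be the product of the positive Dehn twists about its components. It is known from the work of Long and Morton \cite{LoM} and Fathi \cite{Fat} that composing a mapping class with large twists tends to make it pseudo-Anosov. We need a version in which the power does not depend on the surface.

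If the curves $a$ and $b$ both cross $\gamma$, let $\tw_\gamma(a,b)$ be the algebraic intersection number of two of their lifts that cross the annular cover associated with $\gamma$ \cite[Section 2.4]{MM}. Up to a universal additive error $E$, this number is independent of the lifts, and $\tw_\gamma(a,b)+\tw_\gamma(b,c)=\tw_\gamma(a,c)$. With a suitable sign convention, and after enlarging $E$, we have the following two standard facts.
\begin{enumerate}
\item[(a)] If $i(C,\gamma)=0$, then $\tw_\gamma(a,\tau_C^m(a))$ is within $E$ of $m$ when $\gamma$ is a component of $C$, and within $E$ of $0$ otherwise.
\item[(b)] $i(a,b)\geq(|\tw_\gamma(a,b)|-E)\,i(a,\gamma)$.
\end{enumerate}
To see (b), take geodesic representatives in a hyperbolic metric. A lift that crosses the annular cover winds a bounded amount outside the standard collar of $\gamma$. So each of the $i(a,\gamma)$ arcs of $a$ in the collar meets a given arc of $b$ at least $|\tw_\gamma(a,b)|-E$ times.

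\begin{lem}\label{lem:twist}
For all $R$ and $I$ there is $m=m(R,I)$ with the following property. Let $\varphi\in\Mod(S)$ and $r\geq1$, and let $C_j$, $j\in\Z$, be multicurves with $C_{j+r}=\varphi^{-1}(C_j)$. Assume that
\begin{enumerate}
\item any $R$ consecutive multicurves $C_j$ fill $S$;
\item if $|j-j'|\leq2R$, then any component of $C_j$ meets any component of $C_{j'}$ at most $I$ times.
\end{enumerate}
Then $f=\varphi\circ\tau_{C_{r-1}}^m\circ\cdots\circ\tau_{C_0}^m$ is pseudo-Anosov.
\end{lem}

\begin{proof}
Otherwise $f^n(c_0)=c_0$ for some $n\geq1$ and some essential curve $c_0$. Define $c_j$ for all $j\in\Z$ by $c_{j+1}=\tau_{C_j}^m(c_j)$. Since $f^n=\varphi^n\tau_{C_{nr-1}}^m\cdots\tau_{C_0}^m$, we have $c_{j+nr}=\varphi^{-n}(c_j)$. So the numbers $i(c_j,\gamma)$, with $\gamma$ a component of $C_j$, take finitely many values. They are not all zero, for then $c_j=c_0$ for all $j$, contradicting (1). Choose $j$ and $\gamma$ for which $x=i(c_j,\gamma)$ is largest.

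Let $a<j<b$ be the indices nearest to $j$ such that some components $\delta\subset C_a$ and $\delta'\subset C_b$ cross $\gamma$. By (1), both are within $R$ of $j$. The multicurves strictly between $C_a$ and $C_b$ do not cross $\gamma$, so
\[ i(c_{a+1},\gamma)=i(c_b,\gamma)=x. \]
By maximality, $i(c_{a+1},\delta)=i(c_a,\delta)\leq x$ and $i(c_b,\delta')\leq x$. Now (b) gives
\[ |\tw_\gamma(c_{a+1},\delta)|\leq 1+E,\qquad|\tw_\gamma(c_b,\delta')|\leq1+E,\qquad|\tw_\gamma(\delta,\delta')|\leq I+E. \]
Thus $|\tw_\gamma(c_{a+1},c_b)|$ is bounded in terms of $I$. On the other hand, $c_b$ is obtained from $c_{a+1}$ by fewer than $2R$ maps as in (a), at least one of which twists about $\gamma$. Hence $\tw_\gamma(c_{a+1},c_b)\geq m-4RE$. This is a contradiction when $m$ is large in terms of $R$ and $I$.
\end{proof}

\subsection{Entropy and volume}
\begin{thm}[Kojima--McShane \cite{KM}]\label{thm:KM}
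If $f\in\Mod(S_g)$ is pseudo-Anosov with mapping torus $W$, then $\vol(W)\leq3\pi(2g-2)\log\lambda(f)$.
\end{thm}

We also use the theorem of Gromov and Thurston that a map of degree $d$ from $W$ to $M$, both closed and hyperbolic, forces $\vol(W)\geq|d|\vol(M)$ \cite[Chapter 6]{Th3}.

\section{Construction of the maps}

\begin{thm}\label{thm:construction}
For every $D$ there is a constant $C=C(D)$ with the following property. Let $X$ be a compact, connected, orientable 3-manifold whose boundary is a possibly empty union of tori. Suppose $X$ is triangulated with $N$ tetrahedra, each vertex lies in at most $D$ tetrahedra, and each boundary torus has at most $D$ triangles. Let $M$ be any closed manifold obtained from $X$ by Dehn filling. Then $M$ has a hyperbolic branched double cover $W$ which, for every sufficiently large $g$, fibers with fiber $S_g$ and with monodromy of entropy at most
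\[ C\,\frac Ng. \]
If $X$ is closed, this holds for all $g\geq CN$.
\end{thm}

\begin{proof}\ \\
\textbf{Outline:} In this proof, \emph{bounded} means bounded in terms of $D$ alone.

We first fill $X$ along slopes of bounded complexity, and describe the result by two involutions of a surface of genus $O(N)$. Into this surface we insert two kinds of local models. There is one disk for each boundary torus of $X$, which allows the filling slope to be varied. There are also two copies of a genus two surface, which allow the genus of the fiber to be varied.

Next we conjugate the involutions by twists about meridians, so that their product $f$ becomes pseudo-Anosov with bounded stretch factor. The twists avoid the relevant parts of the models. We then move a controlled distance in the fibered cone of $f$, to a class whose boundary slopes give a branched double cover of $M$. Finally we add genus two surfaces to reach all large genera.\\

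\textbf{Step 1:} We describe the two models.

Let $\Delta$ be the unit disk in the $(u,v)$-plane, and let $\rho(u,v)=(-u,v)$. Mark the points
\[ p_1=(-\tfrac12,0),\quad p_2=(\tfrac12,0),\quad q_1=(0,\tfrac12),\quad q_2=(0,-\tfrac12). \]
Remove small round disks of equal radius about them to get $\Delta^\circ$. The \emph{diagonal} $u+v=0$ separates $\{p_1,q_2\}$ from $\{p_2,q_1\}$, and misses the segments $[p_1,q_2]$ and $[p_2,q_1]$.

Choose a smooth map $h\colon\Delta^\circ\to\R/\Z$ that vanishes outside a thin neighborhood of these two segments, and has degree $1$ around $p_1,p_2$ and degree $-1$ around $q_1,q_2$. Since $\rho$ reverses orientation, $h+h\circ\rho$ has degree zero around each marked point. It therefore lifts to a function $\psi\colon\Delta^\circ\to\R$ that vanishes near $\partial\Delta$ and satisfies $\psi\circ\rho=\psi$. Fix the universal constant
\[ t_0=\frac{1}{8+8\max|\psi|}. \]

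The second model is given by the next lemma.

\begin{lem}\label{lem:model}
A closed surface $G$ of genus two has orientation-reversing involutions $\iota_1,\iota_2$, a disk $G'$, and a curve $\gamma$ disjoint from $G'$, such that
\begin{enumerate}
\item $M(\iota_1,\iota_2)=S^3$, and $\iota_1,\iota_2$ restrict to the same reflection of $G'$;
\item $\iota_2$ fixes $\gamma$ pointwise;
\item $\gamma\cup\iota_1(\gamma)$ bounds an $\iota_1$-invariant subsurface $Y$ of genus one, disjoint from $G'$;
\item $\gamma$ crosses some meridian of $H(\iota_1)$ exactly once.
\end{enumerate}
\end{lem}

\begin{proof}
Take the standard genus two Heegaard splitting $H_1\cup_G H_2$ of $S^3$, and let $\gamma$ be the $(1,1)$-curve on one handle. It is \emph{primitive} in both handlebodies, that is, it crosses a meridian of each exactly once. Any two primitive curves on a handlebody differ by a homeomorphism of the handlebody.

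Let $P$ be a pair of pants. The boundary of $P\times I$ is the double of $P$, with the involution that exchanges the two copies. The three fixed circles of this involution are primitive. Identify $H_2$ with $P\times I$ so that $\gamma$ is one of the fixed circles, and let $\iota_2$ be the resulting involution. Identify $H_1$ with $P\times I$ so that $\gamma$ is a nearby parallel copy of a fixed circle $d$, and let $\iota_1$ be the resulting involution. Then $\gamma\cup\iota_1(\gamma)$ cuts $G$ into an annulus around $d$ and a subsurface $Y$ of genus one.

Let $G'$ be a small $\iota_1$-invariant disk in this annulus. There is also a small $\iota_2$-invariant disk centered on a fixed circle other than $\gamma$. Since $G-\gamma$ is connected, we can conjugate $\iota_2$ by an isotopy supported away from $\gamma$ so that it agrees with $\iota_1$ on $G'$.
\end{proof}

\textbf{Step 2:} We describe $M$ in terms of involutions.

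The group $\mathrm{SL}_2(\Z)$ acts on the circle $\R\mathrm{P}^1$ with dense orbits, so finitely many translates of the interval $(1,1+t_0)$ cover this circle. Hence the first homology of a torus has a finite list of bases $(\mu,\ell)$, such that every slope has the form $(1+t)\mu+\ell$ with $0<t<t_0$ in one of them. There are finitely many triangulated tori with at most $D$ triangles. For each of them, and each basis in its list, fix a triangulated solid torus with that boundary, with meridian $\mu$, and whose core is an edge loop in the interior.

Let $k$ be the number of boundary tori of $X$. Attach to each the solid torus suited to its filling slope, and subdivide twice. We get a closed simplicial manifold $M_0$ with $O(N)$ tetrahedra and bounded vertex degrees. It contains disjoint edge loops $L_1,\dots,L_k$ of bounded length, with longitudes $\ell_1,\dots,\ell_k$ taken from a finite list. The manifold $M$ is obtained from $M_0$ by surgery on the $L_i$, with rational coefficients in $(1,1+t_0)$ relative to these longitudes.

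Let $\Sigma_0$ be the boundary of a regular neighborhood of the 1-skeleton of $M_0$. This is a Heegaard surface. The meridians dual to the edges cut it into \emph{vertex pieces}, which are spheres with a bounded number of holes. The meridians dual to the triangles cut it into four-holed spheres. Realize the longitudes $\ell_i$ by disjoint curves $c_i\subset\Sigma_0$. Each $c_i$ is nonseparating, and its surface framing is $\ell_i$.

Choose disjoint small disks $\Delta_1,\dots,\Delta_k,G'_1,G'_2$ in $\Sigma_0$, avoiding both systems of meridians. We identify $\Delta_i$ with $\Delta$ and require that $c_i$ meets it in the diagonal. Apart from this, the curves $c_i$ avoid all the disks. We place $G_1'$ and $G_2'$ in a vertex piece that meets no $c_i$.

Prescribe the reflection $\rho$ on each $\Delta_i$, and a reflection on each $G_j'$ and on each meridian of the two systems. On a sphere with holes, any reflections of the boundary circles extend to a reflection of the whole surface. Applying this to the complementary pieces of each system gives involutions $\iota_1$ and $\iota_2$ of $\Sigma_0$. By Section \ref{sec:sakuma}, $M(\iota_1,\iota_2)=M_0$.

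Now replace each $G_j'$ by a copy $G_j$ of $G-G'$, with its two involutions, its curve $\gamma_j$ and its subsurface $Y_j$. Call the new surface $\Sigma$. This takes a connected sum with two 3-spheres, so still $M(\iota_1,\iota_2)=M_0$. Let $\Sigma^\circ$ be obtained from $\Sigma$ by replacing each $\Delta_i$ with $\Delta_i^\circ$. Then $|\chi(\Sigma^\circ)|=O(N)$.

Let $T$ be the product of Dehn twists about $c_1,\dots,c_k$, with the sign that gives $+1$ surgery, and put
\[ \iota_2'=T\iota_2T^{-1}. \]
The arcs $\{p_1,p_2\}\times[0,\frac12]$ over $\Delta_i$ close up to a knot $K_i$ in $M(\iota_1,\iota_2')$. We give it the framing that comes from the product structure.

\begin{lem}\label{lem:surgery}
There are rational numbers $t_i$ with $0<|t_i|<t_0$ such that surgery on the knots $K_i\subset M(\iota_1,\iota_2')$, with coefficients $-1/t_i$, gives $M$.
\end{lem}

\begin{proof}
In $M(\iota_1,\iota_2)=M_0$, the same arcs form a knot that bounds the image of $[p_1,p_2]\times[0,\frac12]$. This image is a disk, it induces the product framing, and it meets $\bigcup_jc_j\times\{\frac14\}$ in a single point of $c_i$. So $K_i$ is a meridian circle of $c_i$. Passing to $M(\iota_1,\iota_2')$ performs $+1$ surgery on each $c_i$. By the slam-dunk move \cite[Section 5.3]{GS}, a further surgery on $K_i$ with coefficient $-1/t_i$ changes the coefficient on $c_i$ to $1\pm t_i$. The sign depends only on orientation conventions. Choose $t_i$ so that this is the coefficient that gives $M$.
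\end{proof}

All the choices in this step are local. We make each of them once for each combinatorial type of local configuration, and there are finitely many types. We choose a Riemannian metric on $\Sigma^\circ$ in the same way, and take all maps to be smooth. Then $\Sigma^\circ$ has bounded geometry, the curves $c_i$ have bounded length, and $\iota_1,\iota_2,T$ have bounded bi-Lipschitz constants. In particular, two curves of bounded length have bounded intersection number. The same convention applies to the curves chosen in the next step.\\

\textbf{Step 3:} We make the product of the involutions pseudo-Anosov.

\begin{lem}\label{lem:family}
There is a family $\cA$ of meridians of $H(\iota_1)$ with the following properties.
\begin{enumerate}
\item Each curve of $\cA$ has bounded length, meets a bounded number of the others, and is disjoint from $\gamma_1$, $\gamma_2$ and the disks $\Delta_i$.
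\item An essential curve of $\Sigma^\circ$ that has zero intersection number with all of $\cA$ is isotopic to $\gamma_1$, to $\gamma_2$, or into some $\Delta_i^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
For each edge of $M_0$, glue the two adjacent vertex pieces along the meridian dual to that edge, and remove any of the $\Delta_i$ and $G_j$ that they contain. The result is a planar surface in which every curve is a meridian of $H(\iota_1)$. Put a pair of curves that fills this planar surface into $\cA$. A curve that misses all these pairs neither crosses nor equals the meridian of any edge. So it is isotopic into some $\Delta_i^\circ$ or $G_j$.

Now consider $G_j$. Let $a\subset G_j$ be a meridian that crosses $\gamma_j$ once, and let $Q$ be a regular neighborhood of $\gamma_j\cup a$. Then $Q$ is a one-holed torus, and $\partial Q$ is a meridian that cuts a solid torus off the handlebody. Choose a nonseparating meridian $b$ in $G_j-Q$. Dragging the foot of the solid torus along a filling loop gives a homeomorphism of $G_j$ that extends over $H(\iota_1)$. By Kra's theorem \cite{Kra}, it is pseudo-Anosov on $G_j-Q$. So $b$ and its image under a high power of this map are two meridians that fill $G_j-Q$. Put both into $\cA$. A curve in $G_j$ that misses them is isotopic to $\partial G_j$ or into $Q$.

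Finally, let $a_0$ be a boundary curve of the vertex piece that contains $G_j$. It is nonseparating in $\Sigma$. Let $a'$ be a band sum of $a$ and $a_0$, along an arc that avoids $\gamma_j$ and the other models. Let $Q'$ be a regular neighborhood of $\gamma_j\cup a'$, and put the meridian $\partial Q'$ into $\cA$.

The group $H_1(Q')$ is spanned by $[\gamma_j]$ and $[a]\pm[a_0]$. It is neither contained in nor orthogonal to $H_1(Q)$, and the same holds with $G_j$ in place of $Q$. Hence $\partial Q'$ crosses both $\partial Q$ and $\partial G_j$ essentially. In minimal position, it meets $Q$ in essential arcs disjoint from $\gamma_j$. The only essential curve in $Q$ that misses such an arc is $\gamma_j$.
\end{proof}

By (1), we can divide $\cA$ into a bounded number of multicurves. Let $\cB$ be the multicurve $\bigcup_iT(\partial\Delta_i)$. Its components are meridians of $H(\iota_2')$, and $\iota_2'(\cB)=\cB$. For an integer $m$, let $\Phi$ be the product of the maps $\tau_C^m$, as $C$ runs over the multicurves of $\cA$ in some order, and let $\Psi=\tau_\cB^m$. Define
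\[ \sigma_1=\Phi^{-1}\iota_1\Phi,\qquad\sigma_2=\Psi\iota_2'\Psi^{-1},\qquad f=\sigma_1\sigma_2. \]

All twists are taken to be supported in thin annuli. So $\Phi$, $\Psi$ and $T$ are the identity near $\gamma_1$, $\gamma_2$ and $\partial\Sigma^\circ$, and near the support of the copy of $h$ in each $\Delta_i^\circ$. In particular $f$ is the identity near $\partial\Sigma^\circ$.

Note that $\Psi T=T\Theta$, where $\Theta$ is a product of twists about the curves $\partial\Delta_i$. By Section \ref{sec:sakuma}, there is a homeomorphism from $M(\sigma_1,\sigma_2)$ to $M(\iota_1,\iota_2')$ that preserves the framed knots $K_i$. Thus Lemma \ref{lem:surgery} also holds for $M(\sigma_1,\sigma_2)$.

\begin{lem}\label{lem:pA}
For some bounded $m$, the map $f$ is pseudo-Anosov on $\Sigma^\circ$, and $\lambda(f)$ is bounded.
\end{lem}

\begin{proof}
We first show that $\cA$, $\iota_1(\cA)$, $\cB$ and $\iota_1(\cB)$ together fill $\Sigma^\circ$. Suppose that an essential curve $\delta$ misses them all. Then Lemma \ref{lem:family}(2) applies to both $\delta$ and $\iota_1(\delta)$. The curve $\iota_1(\gamma_j)$ is nonseparating, and is isotopic to neither $\gamma_1$ nor $\gamma_2$. So $\delta$ is not one of the $\gamma_j$, and we may assume that $\delta\subset\Delta_i^\circ$.

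We have $i(c_i,\partial\Delta_i)=2$, because $c_i$ is nonseparating and there are marked points on both sides of the diagonal. Since $\delta$ misses $\partial\Delta_i$, the formula of \cite[Proposition 3.4]{FM} gives
\[ 0=i(\delta,T(\partial\Delta_i))=2\,i(\delta,c_i). \]
Therefore $\delta$ misses the diagonal, and encloses exactly $\{p_1,q_2\}$ or exactly $\{p_2,q_1\}$. The same holds for $\iota_1(\delta)=\rho(\delta)$. This is impossible, as $\rho$ exchanges $p_1$ and $p_2$ and fixes $q_1$ and $q_2$.

Next we write
\[ \iota_2'f\iota_2'=(\iota_2'\iota_1)\circ(\iota_1\Phi^{-1}\iota_1)\circ\Phi\circ\Psi\circ(\iota_2'\Psi^{-1}\iota_2'). \]
Conjugating by an orientation-reversing map changes the sign of a twist. So this has the form in Lemma \ref{lem:twist}, with $\varphi=\iota_2'\iota_1$ and with $r$ bounded. The multicurves $C_0,\dots,C_{r-1}$ consist of two copies of $\cB$, followed by the multicurves of $\cA$ and then those of $\iota_1(\cA)$. Moreover $C_r=\varphi^{-1}(\cB)=\iota_1(\cB)$. By the previous paragraphs $C_0,\dots,C_r$ fill, so hypothesis (1) holds with $R=3r$.

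The map $\varphi$ has bounded bi-Lipschitz constant. Hence the components of $C_j$ have bounded length for $0\leq j\leq 7r$. By periodicity, hypothesis (2) holds with $I$ bounded. So $f$ is pseudo-Anosov for a bounded value of $m$.

For this $m$, the map $f$ is a composition of a bounded number of maps with bounded Lipschitz constants. Since $\lambda(f)$ is the exponential growth rate of the length of a curve under iteration, it is bounded as well.
\end{proof}

Let $W^\circ$ be the mapping torus of $f$ on $\Sigma^\circ$, and let $\alpha_0\in\cC$ be as in Section \ref{sec:cones}. We have shown that
\begin{equation}\label{eq:start}
\|\alpha_0\|\,\ent(\alpha_0)=|\chi(\Sigma^\circ)|\log\lambda(f)=O(N).
\end{equation}

\textbf{Step 4:} We find two surfaces of genus two.

\begin{lem}\label{lem:genustwo}
For $j=1,2$ there is a closed orientable surface $F_j$ of genus two in the interior of $W^\circ$, with $[F_j]\in\overline{\cC}$ and $\|[F_j]\|=2$. A curve in $\Sigma^\circ\times\{\frac12\}$ has the same algebraic intersection number with $F_j$ as with $\gamma_j$, up to sign.
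\end{lem}

\begin{proof}
The map $\sigma_2$ fixes $\gamma_j$ pointwise, and $\Phi$ is the identity near $\gamma_j$. So $f(\gamma_j)=\Phi^{-1}\iota_1(\gamma_j)$, and $\gamma_j\cup f(\gamma_j)$ bounds the genus one surface $\hat Y=\Phi^{-1}(Y_j)$. Since $\iota_1$ reverses the orientation of $Y_j$ and exchanges its boundary components, we can orient $\gamma_j$ so that $\partial\hat Y=\gamma_j-f(\gamma_j)$. The union of $\hat Y\times\{0\}$ and the tube $\gamma_j\times[0,1]$ is then a closed orientable surface $F_j$ of genus two.

We make it transverse to the suspension flow as in \cite[Lemma 5.1]{LM} and \cite{Yaz}. Take a collar of $\gamma_j$ in $\hat Y$, and push its points along the flow for a time that increases from $0$ at the inner edge to $1$ at $\gamma_j$. The collar lies to the left of $\gamma_j$, so it arrives at $f(\gamma_j)$ from the left. The surface $\hat Y$ lies to the right of $f(\gamma_j)$, so the two pieces fit together smoothly. The result is isotopic to $F_j$ and transverse to the flow. Now apply Theorem \ref{thm:thurston}(3).
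\end{proof}

\textbf{Step 5:} We move in $\cC$ to a class with the required boundary slopes.

Each marked point $p$ gives a boundary torus of $W^\circ$. Its homology has a basis $\mu_p,\ell_p$, where $\mu_p$ is the counterclockwise circle around $p$ and $\ell_p$ is a vertical circle. Let $t_i$ be the numbers from Lemma \ref{lem:surgery}.

\begin{lem}\label{lem:class}
There is a rational class $\alpha\in\cC$ with the following properties.
\begin{enumerate}
\item $\alpha(\ell_p)=1$ for every marked point $p$. For $p\in\Delta_i$, we have $\alpha(\mu_p)=t_i$ if $p\in\{p_1,p_2\}$, and $\alpha(\mu_p)=-t_i$ if $p\in\{q_1,q_2\}$.
\item $\alpha$ vanishes on every curve in $G_2\times\{\frac12\}$.
\item $\alpha-\frac12\alpha_0\in\cC$, and $\|\alpha\|\ent(\alpha)\leq4\|\alpha_0\|\ent(\alpha_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h_i$ and $\psi_i$ be the copies of $h$ and $\psi$ on $\Delta_i^\circ$, extended by zero to $\Sigma^\circ$. For $j=1,2$ we have $h_i\circ\iota_j+h_i=\psi_i$ modulo $1$. Also $\sigma_j=\Omega_j\iota_j\Omega_j^{-1}$, where $\Omega_1=\Phi^{-1}$ and $\Omega_2=\Psi T$ satisfy $h_i\circ \Omega_j=h_i$. Therefore $h_i\circ\sigma_j+h_i=\psi_i\circ \Omega_j^{-1}$ modulo $1$, and
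\[ h_i\circ f=h_i+\phi_i \pmod 1,\qquad\text{where }\ \phi_i=\psi_i\circ \Omega_1^{-1}\circ\sigma_2-\psi_i\circ \Omega_2^{-1}. \]
Near $\partial\Sigma^\circ$ we have $\phi_i=\psi_i\circ\rho-\psi_i=0$. The $\psi_i$ have disjoint supports, so everywhere
\[ \Big|\sum_it_i\phi_i\Big|\leq2t_0\max|\psi|<\frac14. \]
This bound does not depend on $m$ or $D$.

Choose a smooth function $\eta\colon[0,1]\to[0,1]$ that equals $0$ near $0$, equals $1$ near $1$, and has $0\leq\eta'\leq2$. The formula $(p,s)\mapsto h_i(p)+\eta(s)\phi_i(p)$ defines a map $W^\circ\to\R/\Z$. Let $\omega_i$ be its differential, which represents an integral class. Put
\[ \omega=\sum_it_i\omega_i,\qquad\beta=[\omega],\qquad\alpha=\alpha_0+\beta. \]
Then (1) and (2) hold.

Since $|\omega(\partial_s)|<\frac12$, the form $ds+x\omega$ is positive on $\partial_s$ for $|x|\leq2$. By Theorem \ref{thm:thurston}(2), $\alpha_0+x\beta\in\cC$ for these $x$. In particular $\alpha\in\cC$, and $\alpha-\frac12\alpha_0=\frac12(\alpha_0+2\beta)\in\cC$. Now \eqref{eq:monotone} gives $\ent(\alpha)\leq2\ent(\alpha_0)$, and linearity of the norm gives
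\[ \|\alpha\|\leq\|\alpha_0+\beta\|+\|\alpha_0-\beta\|=2\|\alpha_0\|.\qedhere \]
\end{proof}

Let $W$ be the closed manifold obtained by filling each boundary torus of $W^\circ$ along the slope on which $\alpha$ vanishes.

\begin{lem}\label{lem:fill}
The manifold $W$ is a double cover of $M$ branched along a link. If a primitive integral class in $\cC$ agrees on $\partial W^\circ$ with a multiple of $\alpha$, then its monodromy has at least four prongs at each boundary component.
\end{lem}

\begin{proof}
Consider the involution of $W^\circ$ induced by $(p,s)\mapsto(\sigma_1p,-s)$. The quotient is $M(\sigma_1,\sigma_2)$ with neighborhoods of the knots $K_i$ removed, and with a ball removed around each arc $\{q\}\times[0,\frac12]$. Here $q$ ranges over the points $q_1,q_2$ of all the disks.

The involution exchanges the tori of $p_1$ and $p_2$ in $\Delta_i$. It sends $\mu_{p_1}$ to $-\mu_{p_2}$ and $\ell_{p_1}$ to $-\ell_{p_2}$, so it matches the two filling slopes $\mu_p-t_i\ell_p$. Hence it extends over the two solid tori. In the quotient, this performs surgery on $K_i$ with coefficient $-1/t_i$.

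On the torus of a point $q$, the involution acts as $-\mathrm{id}$, with four fixed points. It therefore extends over any Dehn filling as a rotation by $\pi$, and the quotient of the solid torus is a ball in which the branch set is a pair of arcs \cite{Mon}. Gluing in these balls restores the ones that were removed. By Lemma \ref{lem:surgery}, the quotient of $W$ is $M$.

For the second claim, consider the torus of a marked point in $\Delta_i$, and write $t_i=a/b$ in lowest terms with $b>0$. As $0<|t_i|<\frac18$, we have $b>8$. A boundary component of the fiber has the class $e=b\mu_p\mp a\ell_p$. Let $d$ be the closed orbit from Section \ref{sec:cones}. Then $|e\cdot d|=b\,\alpha(d)$. By Lemma \ref{lem:class}(3), $\alpha(d)\geq\frac12\alpha_0(d)\geq\frac12$. So $|e\cdot d|\geq4$.
\end{proof}

\textbf{Final Step:} Let $\alpha_1$ be the primitive integral class on the ray through $\alpha$. Suppose its fiber has genus $g_1$ and has $b_1$ boundary components. Then $g_1\geq2$: this follows from Lemma \ref{lem:fill} if $k>0$, and if $k=0$ the fiber is $\Sigma$. For $n\geq1$ and $0\leq q\leq g_1-2$, consider the class
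\[ \alpha_{n,q}=n\alpha_1+q[F_1]+[F_2]. \]
It lies in $\cC$ by Lemma \ref{lem:genustwo}. It is primitive, because it takes the value $\pm1$ on a curve in $G_2\times\{\frac12\}$ that crosses $\gamma_2$ once.

Since the $F_j$ are closed, $\alpha_{n,q}$ agrees with $n\alpha_1$ on $\partial W^\circ$. So its fiber has $nb_1$ boundary components, and they have the slopes that are filled in $W$. By Lemma \ref{lem:fill}, capping them off gives a fibration of $W$ with pseudo-Anosov monodromy of entropy $\ent(\alpha_{n,q})$. In particular $W$ is hyperbolic. By linearity of the norm, the genus $g$ of the fiber satisfies
\[ 2g-2+nb_1=n(2g_1-2+b_1)+2q+2,\qquad\text{that is,}\qquad g=n(g_1-1)+q+2. \]
Every integer $g>g_1$ has this form. Moreover $g\leq3n(g_1-1)$, and $\ent(\alpha_{n,q})\leq\ent(\alpha_1)/n$ by \eqref{eq:monotone}. Therefore
\[ g\,\ent(\alpha_{n,q})\leq3(g_1-1)\ent(\alpha_1)\leq\tfrac32\|\alpha_1\|\ent(\alpha_1)=\tfrac32\|\alpha\|\ent(\alpha)\leq6\|\alpha_0\|\ent(\alpha_0). \]
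By \eqref{eq:start}, the right-hand side is $O(N)$. If $X$ is closed, then $g_1$ is the genus of $\Sigma$, which is also $O(N)$. This completes the proof.
\end{proof}

\begin{remark}
Producing many maps of small stretch factor from the fibrations of one manifold goes back to McMullen \cite{McM}. Genus two surfaces in the closure of the cone were used by Leininger and Margalit \cite{LM} and by Agol, Leininger and Margalit \cite{ALM}. Step 4 and the Final Step follow Yazdi \cite{Yaz}, who used such surfaces to fill in the missing genera while leaving prescribed periodic orbits untouched.
\end{remark}

\begin{remark}
The constant in Theorem \ref{thm:construction} does not depend on the filling slopes. For example, taking $X=T^2\times I$ shows that $\limsup_{g\to\infty} g\,l_g(M)$ is bounded by one constant for all lens spaces $M$.
\end{remark}

\begin{thmA}
For every closed, connected, orientable 3-manifold $M$ there is a constant $B=B(M)$ such that for all $g\geq\max\{2,g(M)\}$
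\[ \frac{\log 2}{12g}\leq l_g(M)\leq\frac{B}{g}. \]
\end{thmA}

\begin{proof}
Apply Theorem \ref{thm:construction} to $X=M$, with any triangulation. This gives the upper bound for all but finitely many $g$. For the remaining $g\geq\max\{2,g(M)\}$, the number $l_g(M)$ is finite by Brooks's theorem, and we enlarge $B$ accordingly. The lower bound is Penner's.
\end{proof}

\section{Uniform Bounds}

We now replace the number of tetrahedra by the volume. The price is that the genus must be large in a way that depends on the short geodesics.

\begin{thmB}
There is a universal constant $A$ such that for every closed orientable hyperbolic 3-manifold $M$ and all $g\geq g_0(M)$
\[ \frac{\vol(M)}{3\pi g}\leq l_g(M)\leq A\,\frac{\vol(M)}{g}. \]
The upper bound is achieved by the fibrations of a single branched double cover of $M$.
\end{thmB}

\begin{proof}
We show that $M$ is a Dehn filling of a manifold $X$ as in Theorem \ref{thm:construction}, with $D$ universal and $N=O(\vol(M))$. This is the argument of J\o rgensen and Thurston \cite[Chapter 5]{Th3}, with an extra step to make the boundary tori small. In this proof all implied constants are universal.\\

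\textbf{Step 1:} We remove the short geodesics.

Fix a Margulis constant $\epsilon$. There is $\epsilon'>0$ such that, around each closed geodesic of length less than $\epsilon'$, the $\epsilon$-thin part of $M$ is a tube of radius greater than $3$. Decrease the radius of each of these tubes by $1$, and remove their interiors from $M$. Call the result $X$.

There is a universal $c>0$ such that $M$ has injectivity radius at least $c$ at every point of $X$. The boundary tori are flat, have bounded principal curvatures, and have disjoint collars of width $1$ in $X$. So their total area is $O(\vol(M))$. A closed geodesic on one of these tori is either essential in $M$ or a multiple of the meridian of a tube of radius greater than $2$. Thus we may assume that each torus has systole at least $2c$.\\

\textbf{Step 2:} We shrink the boundary tori.

Let $Z$ be a boundary torus, let $\ell$ be its systole, and put $w=\area(Z)/\ell$. Then $w\geq\frac{\sqrt3}{2}\ell\geq c$. Take flat coordinates $(u,v)$ on $Z$, with $u$ along a shortest closed geodesic. Attach to $X$ the collar $Z\times[0,L]$, where $L=\log(w/c)+2$, with the metric
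\[ ds^2+\max\{e^{-s},c/\ell\}^2\,du^2+\max\{e^{-s},c/w\}^2\,dv^2. \]
Each level torus has circumference at least $c$ in the $u$-direction, and height at least $c$ in the $v$-direction. So its systole is at least $c$. For $s\geq L-1$, the metric is a flat product and the level tori have area $c^2$ and bounded diameter. The volume of the collar is at most
\[ \area(Z)\int_0^L\max\{e^{-s},c/w\}\,ds\leq\area(Z)\Big(1+\frac{cL}{w}\Big)\leq4\area(Z). \]
Smooth the corners of the two coefficients, and interpolate with the hyperbolic metric near $s=0$. We obtain a metric on $X$ of volume $O(\vol(M))$. It is a flat product on a collar of the boundary of definite width, and the boundary tori have bounded diameter. On the double of $X$, the curvature is bounded and the injectivity radius is bounded below.\\

\textbf{Step 3:} We triangulate.

We use the following theorem of Boissonnat, Dyer and Ghosh \cite{BDG}. Let $\delta$ be sufficiently small in terms of bounds on the curvature and injectivity radius of a closed Riemannian 3-manifold. Then the manifold has a triangulation with simplices of diameter $O(\delta)$, whose vertices are at mutual distance at least a fixed multiple of $\delta$. The simplices are parametrized by Riemannian centers of mass, so they are affine where the metric is flat.

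Apply this to the double of $X$, with a small universal $\delta$. By volume comparison, the vertex degrees are bounded and there are $O(\vol(M))$ tetrahedra. The flat tori of $\partial X$ meet only affine simplices, and each torus meets a bounded number of them. Cut along these tori and barycentrically subdivide the resulting cells. This gives the required triangulation of $X$.\\

\textbf{Final Step:} The upper bound, and the last sentence of the theorem, now follow from Theorem \ref{thm:construction}.

For the lower bound, let $f\in\Mod(S_g)$ be pseudo-Anosov, and suppose its mapping torus $W$ is a branched double cover of $M$. The covering map has degree two. So by Theorem \ref{thm:KM}
\[ 2\vol(M)\leq\vol(W)\leq3\pi(2g-2)\log\lambda(f), \]
which gives $\log\lambda(f)\geq\vol(M)/(3\pi g)$.
\end{proof}

Corollary \ref{cor:volume} follows by applying Theorem \ref{thm:KM} to any one of the fibrations that achieve the upper bound.

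\begin{remark}
The threshold $g_0(M)$ cannot be bounded in terms of the volume. For fixed $g$, there are only finitely many conjugacy classes of pseudo-Anosov maps with entropy below a given bound \cite{FM}. Each of their mapping tori has finitely many involutions up to conjugacy. On the other hand, there are infinitely many closed hyperbolic 3-manifolds of bounded volume. If the injectivity radius of $M$ is at least $\iota>0$, then no geodesics need to be removed, and Theorem \ref{thm:construction} gives $l_g(M)\leq A(\iota)\vol(M)/g$ for all $g\geq A(\iota)\vol(M)$.
\end{remark}

Our construction depends on the freedom to choose the branch locus. We do not know whether branching can be avoided if covers of larger degree are allowed.

\begin{question}
Is there a universal constant $A$ such that every closed hyperbolic 3-manifold has a finite unbranched cover $W$ that fibers, with fiber $S_g$ and monodromy $f$ satisfying $g\log\lambda(f)\leq A\vol(W)$?
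\end{question}

\end{document}
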